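\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\no}[1]{\,\bm{:}#1\bm{:}\,}
\newcommand{\Th}{\Theta_{p}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\allowdisplaybreaks

\begin{document}
\title{\textbf{A Short Proof of the Free Field Realization of \\
the Elliptic Ding-Iohara Algebra and \\ the Elliptic Macdonald Operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saito \cite{S1} realized the elliptic Ding-Iohara algebra and the elliptic Macdonald operator on a Fock space of two bosons. We derive both realizations from one contraction and one application of the residue theorem. The commutator of the currents and the elliptic Macdonald operator appear as two cases of the same formula. No addition formula or partial fraction expansion for theta functions is used.
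\end{abstract}
\tableofcontents

\vskip 0.5cm
\noindent\textbf{Notations.} We fix $q,t,p\in\C^{\times}$ with $|q|<1$, $|p|<1$ and $t$ not a root of unity. We also fix a fourth root $\gamma^{1/2}$ of $t/q$.
\begin{align*}
&\text{The infinite product} : (x;p)_{\infty}:=\prod_{k\geq 0}(1-xp^{k})
 =\exp\Big(-\sum_{n>0}\frac{x^{n}}{n(1-p^{n})}\Big) \quad (\text{for } |x|<1),\\
&\text{The theta function} : \Th(x):=(p;p)_{\infty}(x;p)_{\infty}(px^{-1};p)_{\infty},\\
&\text{The delta function} : \delta(x):=\sum_{n\in\Z}x^{n},\qquad
 \text{The constant term of $f(z)$} : [f(z)]_{1}.
\end{align*}
The zeros of $\Th$ are simple and form the set $p^{\Z}$. The product formula shows at once that
\begin{align}\label{theta}
\Th(x^{-1})=\Th(px)=-x^{-1}\Th(x),\qquad \lim_{x\to 1}\frac{\Th(x)}{1-x}=(p;p)_{\infty}^{3}.
\end{align}

\section{Introduction}
Our purpose is to prove the two main theorems of Saito \cite{S1} by a shorter route. We first describe their background and what the earlier proofs require.

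Feigin, Hashizume, Hoshino, Shiraishi and Yanagida \cite{FHHSY} showed that the currents which represent the Macdonald operator on a boson Fock space generate an algebra of the type studied by Ding and Iohara \cite{DI} and Miki \cite{M}. The elliptic version of the operator, due to Ruijsenaars \cite{R}, is
\begin{align*}
H_{N}(q,t,p):=\sum_{i=1}^{N}\prod_{j\neq i}\frac{\Th(tx_{i}/x_{j})}{\Th(x_{i}/x_{j})}T_{q,x_{i}},
\end{align*}
where $T_{q,x_{i}}$ replaces $x_{i}$ by $qx_{i}$. Guided by the kernel function of Komori, Noumi and Shiraishi \cite{KNS}, Saito doubled the bosons and obtained a realization of $H_{N}(q,t,p)$, together with an elliptic algebra of currents. This algebra was later used in gauge theory \cite{N}. Ghoneim, Koz\c{c}az, Kur\c{s}un and Zenkevich \cite{GKKZ} decomposed it into the trigonometric algebra and a Heisenberg algebra.

The proofs in \cite{S1} compute ten contractions separately. The commutator of the currents is then found from a relation between $1/\Th$ and $\delta$. The operator $H_{N}(q,t,p)$ needs, in addition, a partial fraction expansion of a product of theta functions, which is deduced from the Riemann relation by induction on $N$. The condensed proof in \cite[Theorem 3.1]{S2} quotes the same expansion.

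Our strategy rests on two observations. First, the creation part $B$ of the basic current is a quotient of two copies of Saito's operator $\phi$. Hence every contraction follows from that of $\phi$ with the annihilation part $A$. Second, reversing the order of the currents $\eta$ and $\xi$ shifts the argument of their contraction by $p$, and the same shift occurs in the realization of $H_{N}(q,t,p)$. Its only effect is to move a contour across finitely many simple poles :
\begin{align*}
\begin{matrix}
A(z)\phi(w) & \xrightarrow{\ B(tw)=\phi(qw)/\phi(w)\ } & A(z)B(w) & \longrightarrow & \text{exchange relations}\\[1mm]
\Big\downarrow\text{\footnotesize residues} & & \Big\downarrow\text{\footnotesize residues} & & \\[2mm]
H_{N}(q,t,p) & & [\eta,\xi] & &
\end{matrix}
\end{align*}

The ingredients have precedents. The identities \eqref{shift} and \eqref{Aphi} below are in \cite{S1}, and we reprove them. In the trigonometric case it is known that all currents can be written through two half currents, and the structure function through their contraction $S$; see \cite{BFHMZ} and \cite[Section 2.3.2]{CD}. That two expansions of a function differ by delta functions at its poles is classical. What we add is the reduction of both elliptic theorems to the single contraction \eqref{Aphi} and the single Lemma \ref{res}. Neither the trigonometric theorems nor the decomposition of \cite{GKKZ} is used.

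The statements are the following. They are Definition 1.1 and Theorems 1.2 and 1.3 of \cite{S1}, whose arXiv numbering we follow.

\begin{definition}[\textbf{Elliptic Ding-Iohara algebra $\mathcal{U}(q,t,p)$}]
Suppose $\Th(qt^{-1})\neq 0$ and put
\begin{align*}
g_{p}(x):=\frac{\Th(qx)\Th(t^{-1}x)\Th(q^{-1}tx)}{\Th(q^{-1}x)\Th(tx)\Th(qt^{-1}x)},\qquad
\kappa:=\frac{\Th(q)\Th(t^{-1})}{(p;p)_{\infty}^{3}\Th(qt^{-1})}.
\end{align*}
The generators of $\mathcal{U}(q,t,p)$ are the Laurent coefficients of four currents $x^{\pm}(z)$, $\psi^{\pm}(z)$ and an invertible central element, also written $\gamma$. The relations are
\begin{gather}
[\psi^{\pm}(z),\psi^{\pm}(w)]=0,\qquad
\psi^{+}(z)\psi^{-}(w)=\frac{g_{p}(\gamma z/w)}{g_{p}(\gamma^{-1}z/w)}\psi^{-}(w)\psi^{+}(z),\label{R1}\\
\psi^{\pm}(z)x^{+}(w)=g_{p}(\gamma^{\pm 1/2}z/w)\,x^{+}(w)\psi^{\pm}(z),\label{R2}\\
\psi^{\pm}(z)x^{-}(w)=g_{p}(\gamma^{\mp 1/2}z/w)^{-1}x^{-}(w)\psi^{\pm}(z),\label{R3}\\
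x^{\pm}(z)x^{\pm}(w)=g_{p}(z/w)^{\pm 1}x^{\pm}(w)x^{\pm}(z),\label{R4}\\
[x^{+}(z),x^{-}(w)]=\kappa\big\{\delta(\gamma w/z)\psi^{+}(\gamma^{1/2}w)-\delta(\gamma^{-1}w/z)\psi^{-}(\gamma^{-1/2}w)\big\}.\label{R5}
\end{gather}
\end{definition}

Take two mutually commuting families of bosons $a_{n}$, $b_{n}$ $(n\in\Z\setminus\{0\})$ with
\begin{align*}
[a_{m},a_{n}]=m(1-p^{|m|})\frac{1-q^{|m|}}{1-t^{|m|}}\delta_{m+n,0},\qquad
[b_{m},b_{n}]=m\frac{1-p^{|m|}}{(qt^{-1}p)^{|m|}}\frac{1-q^{|m|}}{1-t^{|m|}}\delta_{m+n,0}.
\end{align*}
Their Fock space $\mathcal{F}$ is generated by a vector $|0\rangle$ killed by $a_{n}$, $b_{n}$ $(n>0)$. Normal ordering $\no{\bullet}$ moves these annihilation operators to the right. We omit the argument $p$ from all operators.

\begin{theorem}[\textbf{Free field realization of $\mathcal{U}(q,t,p)$}; proved in section \ref{secU}]\label{T1}
Put
\begin{align*}
&\eta(z):=\no{\exp\bigg(-\sum_{n\neq 0}\frac{(1-t^{n})a_{n}z^{-n}+(1-t^{-n})p^{|n|}b_{n}z^{n}}{n(1-p^{|n|})}\bigg)},\\
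&\xi(z):=\no{\exp\bigg(\sum_{n\neq 0}\frac{(1-t^{n})\gamma^{|n|}a_{n}z^{-n}+(1-t^{-n})\gamma^{-|n|}p^{|n|}b_{n}z^{n}}{n(1-p^{|n|})}\bigg)},\\
&\varphi^{\pm}(z):=\no{\eta(\gamma^{\pm 1/2}z)\xi(\gamma^{\mp 1/2}z)}.
\end{align*}
Then \eqref{R1}--\eqref{R5} hold on $\mathcal{F}$ for $x^{+}=\eta$, $x^{-}=\xi$, $\psi^{\pm}=\varphi^{\pm}$ and $\gamma=(qt^{-1})^{-1/2}$.
\end{theorem}

For a normally ordered exponential $X$, we write $(X)_{+}$ and $(X)_{-}$ for the exponentials of the terms with $n>0$ and $n<0$, so that $X=(X)_{-}(X)_{+}$.

\begin{theorem}[\textbf{Free field realization of $H_{N}(q,t,p)$}; proved in section \ref{secH}]\label{T2}
Put
\begin{align*}
\phi(z):=\exp\bigg(\sum_{n>0}\frac{(1-t^{n})\big(a_{-n}z^{n}+(qt^{-1}p)^{n}b_{-n}z^{-n}\big)}{n(1-q^{n})(1-p^{n})}\bigg),\qquad
\phi_{N}(x):=\prod_{j=1}^{N}\phi(x_{j}).
\end{align*}
For $N\geq 1$ and $x_{1},\dots,x_{N}\in\C^{\times}$ with $x_{i}/x_{j}\notin p^{\Z}$ $(i\neq j)$, we have
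\begin{align*}
\big[\eta(z)-t^{-N}(\eta(z))_{-}(\eta(p^{-1}z))_{+}\big]_{1}\phi_{N}(x)|0\rangle
=\frac{t^{-N+1}\Th(t^{-1})}{(p;p)_{\infty}^{3}}H_{N}(q,t,p)\phi_{N}(x)|0\rangle.
\end{align*}
\end{theorem}

Apart from $|q|<1$ and $|p|<1$, the conditions on the parameters only ensure that the formulas above are defined.

\medskip
\noindent\textbf{Organization of this paper.}

Section \ref{secR} recalls how products of currents are read. Section \ref{secU} contains the contraction, the residue lemma and the proof of Theorem \ref{T1}. Section \ref{secH} proves Theorem \ref{T2} and its companion for $\xi$. Two remarks are made in section \ref{secRem}, and the appendix proves the form of Wick's theorem that we use.

\section{A review of products of currents}\label{secR}
The modes of the currents take values in a completion of $\mathcal{F}$, so their products are read through matrix elements. This section makes that reading explicit.

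\subsection{Contractions}
Identify $\mathcal{F}$ with $\C[a_{-1},a_{-2},\dots]\otimes\C[b_{-1},b_{-2},\dots]$. A matrix element is the coefficient of a monomial in the image of a monomial. For a normally ordered product of our operators, only finitely many terms of each exponential contribute to it. It is therefore a Laurent polynomial in all the variables.

Wick's theorem (Proposition \ref{wick}), applied in the two tensor factors, gives
\begin{align*}
X(z)Y(w)=F_{a}(w/z)F_{b}(z/w)\no{X(z)Y(w)}
\end{align*}
with power series $F_{a}$ and $F_{b}$. We call $F(x):=F_{a}(x)F_{b}(x^{-1})$ the \emph{contraction}. It will always have the form
\begin{align}\label{F}
F(x)=\prod_{i=1}^{N}\frac{\Th(\alpha_{i}x)}{\Th(\beta_{i}x)}
=\underbrace{\prod_{i=1}^{N}\frac{(\alpha_{i}x;p)_{\infty}}{(\beta_{i}x;p)_{\infty}}}_{\text{series in }x}\
\underbrace{\prod_{i=1}^{N}\frac{(p/\alpha_{i}x;p)_{\infty}}{(p/\beta_{i}x;p)_{\infty}}}_{\text{series in }x^{-1}}.
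\end{align}
Thus matrix elements of products are meromorphic functions. The exchange relations \eqref{R1}--\eqref{R4} are equalities between these functions, as they are in \cite{S1}.

\subsection{Laurent expansions}
The relation \eqref{R5} and Theorem \ref{T2} concern Laurent coefficients, so the two series in \eqref{F} must be multiplied out. If $|p|<|\beta_{i}x|<1$ for all $i$ on a circle $C$ centered at $0$, both converge absolutely there, and their product is
\begin{align}\label{iota}
\iota(F(x)):=\sum_{n\in\Z}x^{n}\oint_{C}F(y)\,y^{-n}\frac{dy}{2\pi\sqrt{-1}\,y}.
\end{align}
This circle separates the possible poles of the two factors in \eqref{F} :
\begin{align}\label{sep}
0\text{ and }p^{k}/\beta_{i}\ (k\geq 1)\text{ lie inside }C,\qquad p^{k}/\beta_{i}\ (k\leq 0)\text{ lie outside }C.
\end{align}
Whenever $\beta_{i}/\beta_{j}\notin p^{\Z}$ for $i\neq j$, some cycle $C$ satisfies \eqref{sep}, with winding number $1$ inside and $0$ outside. For example, take a small circle together with finitely many small loops. Formula \eqref{iota} with such a cycle is the analytic continuation of the product in the parameters, and we use it in general.

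The rule \eqref{sep} puts the poles of the series in $x$ outside and those of the series in $x^{-1}$ inside. It is unchanged if $x^{-1}$ is taken as the variable, since inversion exchanges inside and outside. Note that $\iota$ depends on the factorization \eqref{F}, and not only on the function. In particular $\iota(F(px))$ is formed with the parameters $p\alpha_{i}$, $p\beta_{i}$.

\section{Elliptic Ding-Iohara algebra}\label{secU}

\subsection{Operator $\phi(z)$ and half currents $A(z)$, $B(z)$}
Set $A(z):=(\eta(z))_{+}$ and $B(z):=(\eta(z))_{-}$. The $A$'s commute with each other, and the $B$'s and $\phi$'s commute with each other. To pass from the exponent of $\eta$ to that of $\xi$, change the sign and replace $z$ by $\gamma^{-1}z$ for $n>0$ and by $\gamma z$ for $n<0$. Hence
\begin{align}\label{half}
\begin{aligned}
\eta(z)&=B(z)A(z), & \xi(z)&=B(\gamma z)^{-1}A(\gamma^{-1}z)^{-1},\\
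\varphi^{+}(z)&=A(\gamma^{1/2}z)A(\gamma^{-3/2}z)^{-1},\qquad & \varphi^{-}(z)&=B(\gamma^{-1/2}z)B(\gamma^{3/2}z)^{-1}.
\end{aligned}
\end{align}
The next proposition contains the only computation with the boson commutators.

\begin{prop}[\textbf{The basic contraction}]
We have
\begin{gather}
B(tz)\phi(z)=\phi(qz),\label{shift}\\
A(z)\phi(w)=\frac{\Th(w/z)}{\Th(tw/z)}\,\phi(w)A(z).\label{Aphi}
\end{gather}
\end{prop}

\begin{proof}
From the definitions,
\begin{align*}
\log\phi(qz)-\log\phi(z)=\sum_{n>0}\frac{(1-t^{n})\big(-a_{-n}z^{n}+(t^{-1}p)^{n}b_{-n}z^{-n}\big)}{n(1-p^{n})}=\log B(tz).
\end{align*}
The normalization of $\phi$ gives $[a_{n},\log\phi(w)]=w^{n}$ and $[b_{n},\log\phi(w)]=w^{-n}$ for $n>0$. So, with $x=w/z$,
\begin{align*}
[\log A(z),\log\phi(w)]=-\sum_{n>0}\frac{x^{n}-(tx)^{n}}{n(1-p^{n})}-\sum_{n>0}\frac{(p/x)^{n}-(p/tx)^{n}}{n(1-p^{n})}.
\end{align*}
The exponential of this is $\Th(x)/\Th(tx)$, factorized as in \eqref{F}.
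\end{proof}

\begin{cor}
With $S(x):=\dfrac{\Th(x)\Th(qt^{-1}x)}{\Th(qx)\Th(t^{-1}x)}$, we have
\begin{align}\label{AB}
A(z)B(w)=S(w/z)B(w)A(z).
\end{align}
As meromorphic functions,
\begin{align}\label{Sg}
S(x^{-1})=S(\gamma^{2}x)=g_{p}(x)S(x),\qquad\text{and therefore}\qquad g_{p}(x^{-1})=g_{p}(x)^{-1}.
\end{align}
\end{cor}

\begin{proof}
By \eqref{shift}, $B(w)=\phi(qt^{-1}w)\phi(t^{-1}w)^{-1}$, so \eqref{Aphi} gives \eqref{AB}. By \eqref{theta} and $\gamma^{2}=q^{-1}t$, each of the three expressions in the first chain of \eqref{Sg} equals $\Th(x)\Th(q^{-1}tx)/\big(\Th(q^{-1}x)\Th(tx)\big)$.
\end{proof}

\subsection{Shift by $p$ and the delta function}

\begin{lemma}[\textbf{Residue lemma}]\label{res}
Let $F$ be as in \eqref{F}, with $\beta_{i}/\beta_{j}\notin p^{\Z}$ for $i\neq j$, and put $\lambda:=\prod_{i}\alpha_{i}/\beta_{i}$. Then
\begin{align*}
\iota(F(x))-\lambda\,\iota(F(px))=\sum_{i=1}^{N}c_{i}\,\delta(\beta_{i}x),\qquad
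c_{i}:=\frac{\prod_{j}\Th(\alpha_{j}/\beta_{i})}{(p;p)_{\infty}^{3}\prod_{j\neq i}\Th(\beta_{j}/\beta_{i})}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{theta}, $\lambda F(py)=F(y)$, so the two terms on the left are integrals of the same function. By \eqref{sep}, the second cycle encloses the same points as the first and also the points $1/\beta_{i}$. By \eqref{theta} again, $F(y)-c_{i}/(1-\beta_{i}y)$ is regular at $y=1/\beta_{i}$. The coefficient of $x^{n}$ on the left is therefore
\[
-\sum_{i=1}^{N}\operatorname*{Res}_{y=1/\beta_{i}}\frac{c_{i}\,y^{-n-1}}{1-\beta_{i}y}=\sum_{i=1}^{N}c_{i}\beta_{i}^{n}. \qedhere
\]
\end{proof}

\subsection{Relations of $\eta(z)$, $\xi(z)$ and $\varphi^{\pm}(z)$}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) \emph{Relations \eqref{R1}--\eqref{R3}.} By \eqref{half}, $\varphi^{+}$ commutes with $A$ and $\varphi^{+}$, while $\varphi^{-}$ commutes with $B$ and $\varphi^{-}$. By \eqref{AB} and \eqref{Sg},
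\begin{align*}
\varphi^{+}(z)B(w)&=\frac{S(\gamma^{-1/2}w/z)}{S(\gamma^{3/2}w/z)}B(w)\varphi^{+}(z)=g_{p}(\gamma^{1/2}z/w)B(w)\varphi^{+}(z),\\
\varphi^{-}(z)A(w)&=\frac{S(\gamma^{3/2}z/w)}{S(\gamma^{-1/2}z/w)}A(w)\varphi^{-}(z)=g_{p}(\gamma^{-1/2}z/w)A(w)\varphi^{-}(z).
\end{align*}
These two lines are \eqref{R2}, because $\eta(w)=B(w)A(w)$. Applied to the factors $B(\gamma w)^{-1}$ and $A(\gamma^{-1}w)^{-1}$ of $\xi(w)$, they give \eqref{R3}. The first line, applied to the two factors of $\varphi^{-}(w)$, gives the remaining relation in \eqref{R1}.

(2) \emph{Relation \eqref{R4}.} By \eqref{half} and \eqref{AB}, the contraction of $\eta(z)\eta(w)$ is $S(w/z)$. That of $\xi(z)\xi(w)$ is $S(\gamma^{2}w/z)=S(z/w)$. The normally ordered products are symmetric in $z$ and $w$, and $S(w/z)/S(z/w)=g_{p}(z/w)$ by \eqref{Sg}.

(3) \emph{Relation \eqref{R5}.} Put $x=w/z$ and
\begin{align*}
R(x):=S(\gamma x)^{-1}=\frac{\Th(q\gamma x)\Th(t^{-1}\gamma x)}{\Th(\gamma x)\Th(\gamma^{-1}x)}.
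\end{align*}
By \eqref{half} and \eqref{AB}, the contractions of $\eta(z)\xi(w)$ and $\xi(w)\eta(z)$ are $R(x)$ and $R(x^{-1})$. Now $\Th(\alpha/x)$ and $\Th(px/\alpha)$ consist of the same infinite products, and the pairs $\{q\gamma,t^{-1}\gamma\}$ and $\{\gamma,\gamma^{-1}\}$ are stable under inversion. So $R(x^{-1})$ and $R(px)$ have the same series in $x$ and the same series in $x^{-1}$. Hence
\begin{align*}
[\eta(z),\xi(w)]=\big\{\iota(R(x))-\iota(R(px))\big\}\no{\eta(z)\xi(w)}.
\end{align*}
Lemma \ref{res} applies with $\lambda=1$ and $(\beta_{1},\beta_{2})=(\gamma,\gamma^{-1})$. It gives $c_{1}=\kappa$ and, by \eqref{theta},
\begin{align*}
c_{2}=\frac{\Th(t)\Th(q^{-1})}{(p;p)_{\infty}^{3}\Th(q^{-1}t)}=-\kappa.
\end{align*}
The matrix elements of $\no{\eta(z)\xi(w)}$ are Laurent polynomials, so next to $\delta(\gamma^{\pm 1}w/z)$ we may put $z=\gamma^{\pm 1}w$. This turns $\no{\eta(z)\xi(w)}$ into $\varphi^{\pm}(\gamma^{\pm 1/2}w)$, and \eqref{R5} follows.
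\end{proof}

\section{Free field realization of the elliptic Macdonald operator}\label{secH}

\subsection{Preparations}
For $s,u\in\C^{\times}$, let $F_{s,u}(y):=\prod_{i=1}^{N}\Th(s^{-1}ux_{i}y)/\Th(ux_{i}y)$. By \eqref{theta},
\begin{align*}
\frac{\Th(s^{-1}x_{j}/x_{i})}{\Th(x_{j}/x_{i})}=s^{-1}\frac{\Th(sx_{i}/x_{j})}{\Th(x_{i}/x_{j})}.
\end{align*}
So Lemma \ref{res} for $F_{s,u}$ reads
\begin{align}\label{key}
\iota(F_{s,u}(y))-s^{-N}\iota(F_{s,u}(py))
=\frac{s^{-N+1}\Th(s^{-1})}{(p;p)_{\infty}^{3}}\sum_{i=1}^{N}\prod_{j\neq i}\frac{\Th(sx_{i}/x_{j})}{\Th(x_{i}/x_{j})}\,\delta(ux_{i}y).
\end{align}

\subsection{The current $\eta(z)$}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{Aphi} and $A(z)|0\rangle=|0\rangle$, the operator $A(z)$ multiplies $\phi_{N}(x)|0\rangle$ by $F_{t,t}(y)$, where $y=z^{-1}$. Hence
\begin{align*}
B(z)\big\{A(z)-t^{-N}A(p^{-1}z)\big\}\phi_{N}(x)|0\rangle
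=\big\{\iota(F_{t,t}(y))-t^{-N}\iota(F_{t,t}(py))\big\}B(z)\phi_{N}(x)|0\rangle.
\end{align*}
Insert \eqref{key} and take the constant term in $z$. By \eqref{shift},
\[
\big[\delta(tx_{i}/z)B(z)\big]_{1}\phi_{N}(x)=B(tx_{i})\phi_{N}(x)=T_{q,x_{i}}\phi_{N}(x),
\]
which gives the assertion.
\end{proof}

\subsection{The current $\xi(z)$}
The same formula yields \cite[Theorem 4.5]{S1}.

\begin{theorem}[\textbf{Free field realization of $H_{N}(q^{-1},t^{-1},p)$}]
In the setting of Theorem \ref{T2},
\begin{align*}
\big[\xi(z)-t^{N}(\xi(z))_{-}(\xi(p^{-1}z))_{+}\big]_{1}\phi_{N}(x)|0\rangle
=\frac{t^{N-1}\Th(t)}{(p;p)_{\infty}^{3}}H_{N}(q^{-1},t^{-1},p)\phi_{N}(x)|0\rangle.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{Aphi}, $(\xi(z))_{+}=A(\gamma^{-1}z)^{-1}$ multiplies $\phi_{N}(x)|0\rangle$ by $F_{1/t,\gamma}(z^{-1})$. Apply \eqref{key} with $s=t^{-1}$ and $u=\gamma$. The $i$-th delta function sets $z=\gamma x_{i}$, and \eqref{shift} gives
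\[
(\xi(\gamma x_{i}))_{-}\phi(x_{i})=B(q^{-1}tx_{i})^{-1}\phi(x_{i})=\phi(q^{-1}x_{i}). \qedhere
\]
\end{proof}

\section{Some remarks}\label{secRem}

\subsection{Convergence}
The cycles can be taken to be circles in \eqref{R5} when $|p|<|q/t|<|p|^{-1}$, and in Theorem \ref{T2} when $|p|<|x_{i}/x_{j}|$ for all $i,j$. In these ranges the proofs apply directly to convergent products of series, without any continuation. The partial fraction expansion used in \cite{S1,S2} has $\Th(t^{N})$ in a denominator. Formula \eqref{key} does not, so the values $t^{N}\in p^{\Z}$ need no separate argument.

\subsection{Exchange relations without denominators}
Multiply an exchange relation by the denominator of its structure function. The matrix elements of both sides then become holomorphic on $(\C^{\times})^{2}$. Indeed, in \eqref{R1}--\eqref{R3} one of the two products is already normally ordered, and in \eqref{R4} the denominator of $S(x)$ divides the numerator of $g_{p}(x)$. In this form the relations hold between Laurent coefficients as well, whatever cycle is used.

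\section{Appendix : Boson calculus}

\begin{prop}[\textbf{Wick's theorem}]\label{wick}
Let $X=\sum_{n>0}X_{n}a_{n}z^{-n}$ and $Y=\sum_{n>0}Y_{n}a_{-n}w^{n}$ with $X_{n},Y_{n}\in\C$. Then $e^{X}e^{Y}=e^{[X,Y]}e^{Y}e^{X}$ as formal power series in $z^{-1}$ and $w$. The same holds for the bosons $b_{n}$, with $z$ and $w$ inverted.
\end{prop}

\begin{proof}
The operator $X$ is a derivation of $\C[a_{-1},a_{-2},\dots][[z^{-1},w]]$ which sends $Y$ to the scalar series $[X,Y]$. So $e^{X}$ is a ring automorphism which sends $Y$ to $Y+[X,Y]$. Apply it to the product $e^{Y}v$ for a polynomial $v$. The argument for $b_{n}$ is identical.
\end{proof}

\end{document}
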